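\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\bm}{\boldsymbol}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}

\begin{document}

\title{\bf Casoratians with Twisted Base\\
and the Irrationality of Heine's Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q=1/p$ with an integer $|p|\ge2$, we determine all rational $a,b,c,z$
for which $1$, ${}_2\phi_1(a,b;c;q,z)$ and ${}_2\phi_1(a,b;c;q,qz)$ are
linearly independent over $\Q$. In particular, Heine's series is irrational
at rational points outside an explicit list of degenerate cases. The proof
reads one Casoratian in two ways, through an eigenstates deleting
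transformation with base $q$ and through an eigenstates adding transformation
with the twisted base $q^{-1}$. Irrationality also follows for Fine's
function, for the $q$-Gauss product, for ${}_1\phi_1$, and for a three
parameter series singled out by Zudilin as inaccessible to the known methods.
\end{abstract}

\section{Introduction}

Odake and Sasaki \cite{OS} showed that Casoratians of Askey-Wilson polynomials
with {\em twisted\/} parameters are proportional to complementary Casoratians
with {\em shifted\/} parameters. Behind this lies a duality between Darboux
transformations which add eigenstates and those which delete them. The
spectral pictures need restrictions on the parameters, while the algebraic
identities do not, and for several families the twist replaces $q$ by $q^{-1}$.
A similar inversion of the base appears below in the arithmetic of Heine's series
\begin{equation}
  \phi(z)\eqdef{}_2\phi_1(a,b;c;q,z)
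  =\sum_{k=0}^\infty\frac{(a,b;q)_k}{(q,c;q)_k}\,z^k,\qquad
  q=\frac1p,\quad p\in\Z,\quad |p|\ge2,
  \label{heine}
\end{equation}
continued meromorphically in $z$. Write $\N=\{1,2,\ldots\}$ and
$\N_0=\N\cup\{0\}$. Let $a,b,c,z$ be rational, with $z\ne0$ and
$c,z\notin q^{-\N_0}$. We prove that {\em $1,\phi(z),\phi(qz)$ are linearly
independent over $\Q$ if and only if}
\begin{equation}
  a,b\notin q^{\Z}\cup c\,q^{\N_0}\quad\text{and}\quad c\notin abz\,q^{\N}.
  \label{cond}
\end{equation}
No parameter is required to be small or to be a power of $q$.

General irrationality theorems are known for rapidly convergent $q$-series
without $q$-shifted factorials in the numerator \cite{Sti,Bez,AKV}.
With such factorials, the results known to us concern special families.
Examples are the $q$-logarithm \cite{Bez,Bor}, the first two $q$-zeta values
\cite{PVA} and the series treated in \cite{KY}. The closest work is that of
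Zudilin \cite{Zu}, whose theorem amounts to the irrationality of
\eqref{heine} in the two parameter case $b=q$, $c=aq$. In \S\,6 of that paper
he points out that no general method is available when $q$-shifted factorials
occur in the numerator and the parameters are generic. His test case is a
three parameter series $\mathcal{F}_p$, which he handles on a two dimensional
subfamily. Our results settle the problem for Heine's series, and for
$\mathcal{F}_p$ outside explicit degenerate cases.

The logic of the proof is this. We form a Casoratian $\Delta_h$ which is a
rational function of $p$ and of an unknown $X$. When $|q|<1$ and $X$ is the
sum of the series, $\Delta_h$ belongs to a system with deleted eigenstates,
and it is very small. When $|q|>1$, the same rational function belongs to a
twisted system with added eigenstates, and this shows that it is divisible by
a high power of $p$. The two gains together exceed the size of the
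denominators. This double description resembles the duality of \cite{OS}; the identities of that
paper are not needed themselves.

Several ingredients have earlier sources. Hankel determinants entered the
arithmetic of $q$-series with B\'ezivin \cite{Bez} and are the tool of
\cite{Zu}. Their cyclotomic factors were exploited by Krattenthaler, Rochev,
V\"a\"an\"anen and Zudilin \cite{KRVZ}. Hankel determinants of a functional on
rational functions with simple poles and inserted zeros underlie Fauzan's
proof of the irrationality of $\zeta(5)$ \cite{Fau}; see also \cite{FLSZ}.
Our non-vanishing argument is a zero estimate of Shidlovskii's type.

In section two we introduce a first order $q$-difference equation and its
twisted solution. The Casoratian is defined in \S\,\ref{sec:cas}. Its two
descriptions are given in \S\,\ref{sec:del} and \S\,\ref{sec:add}, and its
denominators are bounded in \S\,\ref{sec:den}. The main result is derived in
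\S\,\ref{sec:main}. Section four treats the reduced case series, and section
five contains a summary and comments.

\section{Twisted Solutions of a $q$-Difference Equation}

Throughout, $p=q^{-1}$ and $(t)_+=\max(t,0)$. Indices written as $j<k$ start
from zero.

\subsection{Basic formulation}

The fundamental data are
\begin{gather*}
  C(x)=(a_0x-a_1)(b_0x-b_1),\quad D(x)=(x-c)(x-d),\quad U(x)=u_0+u_1x^{-1},\\
  z\eqdef a_0b_0,\qquad\bm{\lambda}\eqdef(a_0,a_1,b_0,b_1,c,d,u_0,u_1).
\end{gather*}
We consider the equation
\begin{equation}
  D(x)\bigl(G(x)-U(x)\bigr)=C(x)G(px).
  \label{eq}
\end{equation}
Put $C_k(x)=\prod_{j<k}C(p^jx)$ and $D_k(x)=\prod_{j<k}D(p^jx)$.
Iteration gives
\begin{equation}
  D_k(x)G(x)=U_k(x)+C_k(x)G(p^kx),\quad
  U_k(x)\eqdef\sum_{j<k}U(p^jx)C_j(x)\frac{D_k(x)}{D_j(x)}.
  \label{iter}
\end{equation}
Note that $xU_k(x)$ is a polynomial.

If $z\notin q^{-\N_0}$, then \eqref{eq} has a unique formal solution
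$G=\sum_{m\ge0}g_mx^{-m}$. Indeed, it expresses $(1-zq^m)g_m$ linearly in
$g_{m-1},g_{m-2},u_0,u_1$, with coefficients in $\Z[p^{\pm1},\bm{\lambda}]$.
Hence
\begin{equation}
  (z;q)_{m+1}\,g_m\in\Z[p^{\pm1},\bm{\lambda}],
  \quad\text{of degree $O(m+1)$ in $\bm{\lambda}$}.
  \label{gm}
\end{equation}
On the points $x=p^j$, the solution with initial value $X$ at $x=1$ is
\begin{equation}
  G_j\eqdef t_j^{-1}\Bigl(X-\sum_{k<j}U(p^k)t_k\Bigr),\qquad
  t_k\eqdef\frac{C_k(1)}{D_k(1)}.
  \label{Gj}
\end{equation}

The {\em original range\/} of the parameters is
\begin{equation}
  |q|<1,\quad|z|<1,\quad C(p^j)D(p^j)\ne0\quad(j\in\N_0).
  \label{range}
\end{equation}
There the formal solution is the expansion at infinity of
\begin{equation}
  G(x)=\sum_{k\ge0}U(p^kx)\frac{C_k(x)}{D_k(x)}.
  \label{G}
\end{equation}
This function is meromorphic for $x\ne0$, with poles among $cq^k,dq^k$
($k\in\N_0$). We are interested in the number
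\begin{equation}
  S\eqdef G(1)=\sum_{k\ge0}(u_0+u_1q^k)t_k.
\end{equation}
For $X=S$ we have $G_j=G(p^j)$. Heine's series corresponds to
\begin{equation}
  C(x)=z(x-a)(x-b),\quad d=q,\qquad S=u_0\phi(z)+u_1\phi(qz).
  \label{Hdata}
\end{equation}

\subsection{The twisted solution}

The twist inverts the base and interchanges $C$ and $D$. In the
{\em twisted range\/} $|q|>1$, $|z|>1$, the series
\begin{equation}
  \tilde G(x)\eqdef-\sum_{k\ge1}U(q^kx)\prod_{j=1}^k\frac{D(q^jx)}{C(q^jx)}
  \label{Gt}
\end{equation}
converges, is holomorphic at infinity and satisfies \eqref{eq}. By
uniqueness, its expansion at infinity is the same formal series
$\sum g_mx^{-m}$. Its poles lie among $(a_1/a_0)p^k$, $(b_1/b_0)p^k$
($k\in\N$).

\subsection{Rational solutions}

\begin{prop}\label{nonrat}
In the range \eqref{range}, suppose that $U\ne0$, that $C$ has no non-zero
root in $cq^{\N_0}\cup dq^{\N_0}$, and that $cd\notin C(0)\,q^{2+\N_0}$.
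Then $G$ is not a rational function.
\end{prop}

Assume that $G$ is rational. If $x_0$ is a non-zero pole of least modulus,
then $G$ is regular at $qx_0$, and \eqref{eq} forces $C(qx_0)=0$. This is
excluded. So $G=\bar G(y)$ is a polynomial in $y=1/x$. The polynomials
$\bar C(y)=y^2C(1/y)$ and $\bar D(y)=y^2D(1/y)$ are coprime. By \eqref{eq},
$\bar G(qy)=\bar D(y)P(qy)$ for a polynomial $P$, and
\[
  u_0+u_1y=\bar D(py)P(y)-\bar C(y)P(qy).
\]
Thus $P\ne0$. If $P$ is of degree $m$, the coefficient of $y^{m+2}$ on the
right is a non-zero multiple of $cdp^2-C(0)q^m\ne0$. This is a contradiction.

\section{Irrationality from the Duality between\\
Eigenstates Adding and Deleting Transformations}

\subsection{Casoratian formulas}
\label{sec:cas}

Let $n$ be a large integer, and fix
\begin{equation}
  K=24n,\qquad N=n,\qquad 25n\le h\le25n+4.
  \label{sizes}
\end{equation}
Define
\[
  Z(x)=\prod_{k<N}(x-dq^k),\quad\Pi(x)=\prod_{j<K}(1-q^jx),\quad
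  R(x)=\frac{xZ(x)}{\Pi(x)},\quad r_j=\Res_{x=p^j}R(x).
\]
The points $p^j$ ($j<K$) are called {\em nodes}. For a polynomial $f$ put
\begin{equation}
  \cL(f)\eqdef[x^{-1}]\Bigl(fR\sum_{m\ge0}g_mx^{-m}\Bigr)
  -\sum_{j<K}r_jG_jf(p^j),
  \label{L}
\end{equation}
where $[x^{-1}]$ refers to the expansion at infinity. The Casoratian of the
moment sequence and its shifts is
\begin{equation}
  \Delta_h\eqdef\det\bigl(\cL(x^{r+s})\bigr)_{0\le r,s<h}.
\end{equation}
It is a rational function of $p,\bm{\lambda},X$. It does not change if the
monomials are replaced by monic polynomials of the same degrees.

In spectral language, the poles of $G$ are the eigenvalues of a Jacobi
matrix. The factor $Z$ is a Christoffel transformation, which deletes
eigenstates. The factor $1/\Pi$ is a Geronimus transformation, which can add
eigenstates at the nodes.

We use two consequences of the Cauchy-Binet formula. First, if
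$\cL(f)=\sum_s\omega_sf(x_s)$, then
\begin{equation}
  \Delta_h=\sum_{|I|=h}\ \prod_{s\in I}\omega_s
  \prod_{\{s,s'\}\subset I}(x_s-x_{s'})^2.
  \label{CB1}
\end{equation}
Secondly, let $\cO$ be a discrete valuation ring. Suppose that
$\cL(fg)=\sum_{s,s'}M_{ss'}\ell_s(f)\ell_{s'}(g)$ for $f,g\in\cO[x]$ of degree
less than $h$. Here the $\ell_s$ are finitely many $\cO$-valued linear forms,
carrying {\em weights\/} $\kappa_s$ such that
$\ord M_{ss'}\ge\frac12(\kappa_s+\kappa_{s'})$. Then, for every $\tau$,
\begin{equation}
  \ord\Delta_h\ge\min_{|I|=h}\sum_{s\in I}\kappa_s
  \ge\tau h-\sum_s(\tau-\kappa_s)_+.
  \label{CB2}
\end{equation}

\subsection{Eigenstates deleting transformations}
\label{sec:del}

In the original range with $X=S$, the second term of \eqref{L} removes the
residues at the nodes. Hence
\begin{equation}
  \cL(f)=\frac1{2\pi i}\oint fRG\,dx,
  \label{del}
\end{equation}
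where the contour surrounds $0$ and the poles of $G$, but no node. The factor
$Z$ deletes $N$ poles, shifting the sequence $dq^k$ to $dq^{N+k}$.

\begin{prop}\label{small}
For fixed parameters in the range \eqref{range} and $X=S$,
\[
  \log_{|p|}|\Delta_h|\le-\tfrac16h^3-\tfrac12Nh^2+O(n^2)
  =-\bigl(2916+\tfrac23\bigr)n^3+O(n^2).
\]
\end{prop}

List the remaining poles as
\[
  \xi_0,\xi_1,\ldots=c,\ cq,\ldots,cq^{N-1},\ cq^N,\ dq^N,\ cq^{N+1},\
  dq^{N+1},\ldots.
\]
The exponent of $q$ in $\xi_i$ is
$\sigma_i=\min(i,\lfloor\frac{i+N}2\rfloor)$. Put
\[
  f_r(x)=\prod_{i<r}(x-\xi_i),\qquad
  \eta_r=2\sum_{i<r}\sigma_i+\sum_{k<N}\min(k,\sigma_r).
\]
We claim that
\begin{equation}
  |\cL(f_rf_s)|\le|q|^{(\eta_r+\eta_s)/2}\,e^{O(n)}\qquad(r\le s<h).
  \label{entry}
\end{equation}

Fix $\rho>2\max(|c|,|d|,1)$, so that $G$ is bounded for $|x|\ge\rho$. Write
$\sigma=\sigma_s$. The polynomial $f_sZ$ is divisible by
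\[
  Y(x)=\prod_{k<\sigma}(x-cq^k)(x-dq^k)=q^{\sigma(\sigma-1)}D_\sigma(x).
\]
By \eqref{iter}, $YG$ is holomorphic for $|x|\ge\rho|q|^\sigma$. On the circle
$|x|=\rho|q|^\sigma$ it is at most $|q|^{\sigma^2}e^{O(n)}$, because
$|p^kx|\le\rho$ for $k\le\sigma$. On this circle each factor $x-cq^k$ or
$x-dq^k$ is $O(|q|^{\min(k,\sigma)})$. For the factors of $Y$, the product of
these bounds is $|q|^{\sigma^2}e^{O(n)}$ as well. Therefore
\[
  |f_rf_sZG|\le|q|^{\sum_{i<r}\sigma_i+\sum_{i<s}\sigma_i
  +\sum_{k<N}\min(k,\sigma)}e^{O(n)}\le|q|^{(\eta_r+\eta_s)/2}e^{O(n)}.
\]
If $\rho|q|^\sigma\le\frac12$, this circle can serve as the contour in
\eqref{del}, and $|\Pi|\ge2^{-K}$ on it. This gives \eqref{entry}. For the
boundedly many other $s$ we have $\eta_r,\eta_s=O(n)$. Then \eqref{entry}
follows by using a fixed contour, on which $|R|\le e^{O(n)}$.

By \eqref{entry}, $|\Delta_h|\le h!\,|q|^{\sum_r\eta_r}e^{O(n^2)}$. Since
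$2\sigma_i=i+N-(N-i)_++O(1)$, up to $O(n^2)$ we have
\[
  \sum_{r<h}\eta_r=\int_0^h(h-t)(t+N)\,dt-\int_0^N(h-t)(N-t)\,dt
  +\int_0^N\bigl(ht-\tfrac12t^2\bigr)dt.
\]
The last two integrals cancel, and the first is $\frac16h^3+\frac12Nh^2$.
This proves Proposition \ref{small}.

\subsection{Eigenstates adding transformations}
\label{sec:add}

In the twisted range, $G_j$ need not equal $\tilde G(p^j)$. The same
functional now reads
\begin{equation}
  \cL(f)=\frac1{2\pi i}\oint fR\tilde G\,dx
  +\sum_{j<K}r_j\bigl(\tilde G(p^j)-G_j\bigr)f(p^j),
  \label{add}
\end{equation}
where the contour surrounds $0$ and the poles of $\tilde G$, but no node.
So $K$ eigenstates are added to the twisted system. The pair \eqref{del},
\eqref{add} is the duality which we need.

\begin{prop}\label{order}
Let $\bm{\lambda}$ and $X$ be indeterminates. The order of $\Delta_h$ at
$p=0$ is at least
\[
  \tfrac12h(K^2-N^2)-\tfrac1{12}K^3+\tfrac2{15}\bigl(h-\tfrac12K\bigr)^3-O(n^2)
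  =\bigl(6328+\tfrac{13}{30}\bigr)n^3-O(n^2).
\]
\end{prop}

It suffices to bound $\Delta_h$ as $p\to0$, for fixed $n$ and for complex
parameters in an open set. We take $|z|>1$, and we take $1$,
$\alpha=a_1/a_0$, $\beta=b_1/b_0$ non-zero and distinct. Below, $A$ denotes
constants independent of $k$ and of the small number $p$.

Consider the circle $|x|=|p|^{k+1/2}$, or a circle of radius $\delta|p|^k$
around $\alpha p^k$ or $\beta p^k$ with a small fixed $\delta$, or the point
$x=p^k$. There the ratios $D(q^jx)/C(q^jx)$ are bounded for $j\le k$ and are
close to $1/z$ for $j>k$. Also $xU(q^jx)$ is bounded. Thus
$|x\tilde G(x)|\le A^{k+1}$. In particular the contour in \eqref{add} can be
shrunk to $0$, and $\cL(f)=\sum_s\omega_sf(x_s)$. The points $x_s$ are
\[
  p^k\ \ (0\le k<K),\qquad\alpha p^k,\ \beta p^k\ \ (k\ge1).
\]
We call $k$ the level of such a point. Each level has at most three points.
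At a point of level $k$ we have $|Z|\le A|p|^{-\binom N2}$. We also have
$|1-q^jx|\ge A^{-1}|p|^{-(j-k)_+}$, except for the factor which vanishes at a
node. Since $p^kG_k$ is bounded by \eqref{Gj}, we obtain
\[
  |\omega_s|\le A^{k+1}|p|^{k+V(k)},\qquad
  V(k)\eqdef-\binom N2+\sum_{j<K}(j-k)_+.
\]

In \eqref{CB1}, let $n_k$ be the number of points of $I$ with level at least
$k$. Then $n_k\ge h-3k$. The squared Vandermonde product has order at least
$\sum_{k\ge1}n_k(n_k-1)$, the sum of the levels is $\sum_{k\ge1}n_k$, and
$V(k)-V(k-1)=-(K-k)_+$. So the term indexed by $I$ has order at least
\[
  hV(0)+\sum_{k\ge1}n_k\bigl(n_k-(K-k)_+\bigr).
\]
The summands with $k>K$ are at least $n_k$. They absorb the powers of $A$ and
make \eqref{CB1} converge uniformly for small $p$. For $k\le K$, completing
the square gives
\[
  n_k\bigl(n_k-(K-k)\bigr)\ge\bigl(h-\tfrac12K-\tfrac52k\bigr)_+^2
  -\tfrac14(K-k)^2.
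\]
Summing over $k$ and using $V(0)=\binom K2-\binom N2$ proves Proposition
\ref{order}.

\subsection{Denominators of the Casoratian}
\label{sec:den}

Let $\mathcal{Z}=\Z[p^{\pm1},\bm{\lambda},X]$, and put $B=2h+N-K+1$ and
\begin{equation}
  \Omega\eqdef\prod_{j<K}C(p^j)^{K-1-j}\prod_{i<B}(p^i-z)^{\min(h,B-i)}.
  \label{Omega}
\end{equation}

\begin{prop}\label{den}
There is a product $\Psi$ of cyclotomic polynomials in $p$ such that
$\Psi\Omega\Delta_h$ lies in $\mathcal{Z}$ and has degree $O(n^2)$ in
$(\bm{\lambda},X)$. At a fixed integer $|p|\ge2$ it satisfies\/{\rm:}

{\rm(i)} $\log_{|p|}|\Psi|\le\frac16K^3+O(n^2)$, if $d$ is an indeterminate;

{\rm(ii)} $\log_{|p|}|\Psi|\le1357n^3$ for large $n$, if $d$ is replaced by $q$.
\end{prop}

The ring $\mathcal{Z}$ is factorial. The only possible prime denominators of
\eqref{L} are $a_0p^j-a_1$, $b_0p^j-b_1$, $p^i-z$ and the cyclotomic
polynomials $\Phi_l(p)$ with $l<K$. We treat them in three steps.

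\bigskip
\noindent\underline{first step} : the primes in $\Omega$.

A factor of $C(p^j)$ is a pole only of those $G_k$ with $j<k<K$, and it is a
simple pole. Each such $G_k$ contributes a matrix of rank one. Hence the pole
of $\Delta_h$ has order at most $K-1-j$.

The moment $\cL(x^m)$ involves $g_k$ only for $k\le m+N-K+2$. By \eqref{gm},
$p^i-z$ is at most a simple pole of $g_k$, and only for $k\ge i$. So at most
$\min(h,(B-i)_+)$ rows of the matrix have a pole at $p^i-z$, and it is simple.

Multiplying each moment by $\prod_{j<K}C(p^j)\prod_{i<B}(p^i-z)$ gives a
polynomial of degree $O(n)$ in $(\bm{\lambda},X)$. The $h$-th power of this
multiplier is divisible by $\Omega$. This proves the degree bound.

\bigskip
\noindent\underline{second step} : expansion at a root of unity.

Let $\zeta$ be a primitive $l$-th root of unity and put $p=\zeta e^\epsilon$.
Let $\mathbb{F}$ be an algebraic closure of the field generated by the
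indeterminates among $\bm{\lambda},X$, and let $\cO=\mathbb{F}[[\epsilon]]$.
The $\epsilon$-order of $\Delta_h$ is its order at $\Phi_l$. Put
\[
  \Theta(x)\eqdef\bigl(D_l(x)-C_l(x)\bigr)\big|_{\epsilon=0}.
\]
This is a polynomial in $x^l$, of degree $2l$ in $x$. It does not vanish at
any $l$-th root of unity, because $a_1$ is an indeterminate which occurs in
$C_l$ and not in $D_l$.

All $g_m$ lie in $\cO$, so the formal solution can be written as
$\sum_{i\ge0}\epsilon^iG^{(i)}(x)$. We use \eqref{iter} with $k=l$ and
$G(p^lx)=\exp(l\epsilon\,x\partial_x)G(x)$. It expresses $\Theta G^{(i)}$ as an
element of $x^{-1}\mathbb{F}[x]$ plus a combination, with polynomial
coefficients, of the $(x\partial_x)^kG^{(i')}$ with $i'<i$ and $k\le i-i'$.
By induction,
\begin{equation}
  G^{(i)}\in x^{-1}\Theta^{-2i-1}\,\mathbb{F}[x].
  \label{Gi}
\end{equation}
Therefore $G^*_j\eqdef\sum_i\epsilon^iG^{(i)}(p^j)$ lies in $\cO$. It satisfies
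the same first order recurrence in $j$ as $G_j$, whence
$G_j-G_j^*=(X-G_0^*)/t_j$. The residue theorem now splits \eqref{L} as
$\cL=\cL_0+\cL_1$, with
\[
  \cL_0(f)=\sum_i\epsilon^i\!\!\sum_{\Theta(\xi)=0}\Res_{x=\xi}fRG^{(i)},\qquad
  \cL_1(f)=-(X-G_0^*)\sum_{j<K}\frac{r_j}{t_j}f(p^j).
\]
We write both parts in the form required for \eqref{CB2}.

For $f\in\cO[x]$ the residues in $\cL_0$ lie in $\cO$, since $\Pi(\xi)$ is a
unit. By \eqref{Gi}, $\ord\cL_0(\Theta^kf)\ge k/2$. So for $\cL_0$ we take the
coordinates in the basis $\Theta^kx^r$ ($r<2l$), with weight $k$. Each weight
$k\ge0$ occurs at most $2l$ times.

For $\cL_1$, group the nodes by their value $\omega$ at $\epsilon=0$, where
$\omega^l=1$. Let the class $\omega$ contain $k_\omega$ nodes
$x_i=p^{j_0+il}$, where $0\le j_0<l$ and $i<k_\omega$. Let $\nu_i$ be the
coefficient of $f(x_i)$ in $\cL_1$. As linear forms we take the divided
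differences $f[x_0,\ldots,x_r]$, which are $\cO$-valued. By Newton's
interpolation formula, the corresponding matrix is
\[
  M_{rr'}=\sum_{i\ge\max(r,r')}\nu_i\prod_{t<r}(x_i-x_t)\prod_{t<r'}(x_i-x_t).
\]

In case (i) we have $\ord\nu_i\ge1-k_\omega$, so we may use the weights
$2r+1-k_\omega$. Then \eqref{CB2} with $\tau=0$ gives
$\ord\Delta_h\ge-\sum_\omega\binom{k_\omega}2$. Hence
$\Psi=\prod_{0\le i<j<K}(p^{j-i}-1)$ proves (i).

In case (ii) there are two improvements. The factor $(q;q)_j$ in $1/t_j$ has
order $i$ at the node $x_i$. Moreover the zeros $p^{-1},\ldots,p^{-N}$ of $Z$
also fall into the classes. Let $m_\omega$ be $k_\omega$ minus the number of
these zeros in the class $\omega$. Then $\ord\nu_i\ge i+1-m_\omega$, so we may
use the weights $3r+1-m_\omega$. For every integer $\tau\ge0$, \eqref{CB2} gives
\begin{equation}
  -\ord\Delta_h\le\sum_{\omega^l=1}\psi(m_\omega+\tau)+l\tau(\tau+1)-25n\tau,
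  \quad\psi(m)\eqdef\sum_{r\ge0}(m-1-3r)_+.
  \label{vl}
\end{equation}

\bigskip
\noindent\underline{third step} : summation over $l$ in case (ii).

We have $\psi(m)=0$ for $m\le1$, and $\psi(2),\ldots,\psi(7)=1,2,3,5,7,9$.
In general $\psi(m)\le m(m+1)/6$. Also $\sum_\omega m_\omega=23n$.

Let $l>4n$ and write $K=el+\varrho$ with $0\le\varrho<l$. For $\omega=\zeta^r$,
$0\le r<l$, the number $m_\omega$ equals $e$, plus one if $r<\varrho$, minus one
if $r\ge l-n$. The right side of \eqref{vl} is therefore at most the number
$v_l$ in the following table.
\[
\begin{array}{c|c|c|c|c}
  \text{range of }l&m_\omega&\tau&v_l&n^{-3}\int l\,v_l\,dl\\\hline
  12n<l<24n&0,1,2&0&\min(24n-l,\,l-n)&1148+\frac{23}{24}\\[2pt]
  8n<l\le12n&1,2,3&0&23n-l&514+\frac23\\[2pt]
  6n<l\le8n&2,3,4&1&22n-l&209+\frac13\\[2pt]
  4n<l\le6n&3,4,5,6&1&21n-l&159+\frac13
\end{array}
\]
The first row counts the classes with $m_\omega=2$. The second uses
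$\psi(m)=m-1$. The last two use $\psi(m+1)=2m-3$ for $3\le m\le6$. In the
third row, at most $n$ classes have $m_\omega=2$, and each contributes one
more than this formula.

Now let $l\le4n$. The $m_\omega$ lie in an interval of length two, so their
variance is at most one. With $t=l(\tau+\frac12)$, the right side of
\eqref{vl} multiplied by $l$ is at most
\begin{align*}
  &\tfrac16(23n+t)^2+t^2-25nt+\tfrac{25}2nl+\bigl(\tfrac16-\tfrac7{24}\bigr)l^2\\
  &\qquad=\tfrac{333}{14}n^2+\tfrac76\bigl(t-\tfrac{52}7n\bigr)^2
  +\tfrac{25}2nl+\bigl(\tfrac16-\tfrac7{24}\bigr)l^2.
\end{align*}
Choose $\tau=\lfloor52n/(7l)\rfloor$, so that $|t-\frac{52}7n|\le\frac l2$.
We may then take for $v_l$ the integer part of
$l^{-1}\bigl(\frac{333}{14}n^2+\frac{25}2nl+\frac16l^2\bigr)$. The integral of
the bracket over $0\le l\le4n$ is $(198+\frac{44}{63})n^3$.

The five integrals add up to $2230.99\ldots\times n^3$. Put
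$\Psi=\prod_{l<K}\Phi_l(p)^{v_l}$. We use Euler's function $\varphi$ and the
standard estimates $\log_{|p|}|\Phi_l(p)|=\varphi(l)+O(1)$ and
$\sum_{l\le x}\varphi(l)\sim3x^2/\pi^2$. Partial summation gives
\[
  \log_{|p|}|\Psi|\le\frac6{\pi^2}\cdot2231\,n^3+o(n^3),\qquad
  \frac6{\pi^2}\cdot2231<0.608\cdot2231<1357.
\]
This completes the proof of Proposition \ref{den}.

\subsection{Derivation of the linear independence}
\label{sec:main}

From now on $p$ is an integer with $|p|\ge2$. The main result of the paper is
the following

\begin{prop}\label{main}
Let $a,b,c,z\in\Q$, with $z\ne0$ and $c,z\notin q^{-\N_0}$. The numbers $1$,
${}_2\phi_1(a,b;c;q,z)$, ${}_2\phi_1(a,b;c;q,qz)$ are linearly independent over
$\Q$ if and only if \eqref{cond} holds.
\end{prop}

We deduce it from

\begin{prop}\label{crit}
Let $\bm{\lambda}$ be rational and in the range \eqref{range}. Suppose that
$d=q$ or $z=0$. If $S$ is rational, then $G$ is a rational function.
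\end{prop}

Assume that $S\in\Q$ and put $X=S$. The proof has two steps.

\bigskip
\noindent\underline{first step} : $\Delta_h=0$ for large $n$ and all $h$ in
\eqref{sizes}.

By Propositions \ref{order} and \ref{den}, there is an integer
$E=(6328+\frac{13}{30})n^3-O(n^2)$ such that
\[
  J\eqdef p^{-E}\Psi\Omega\Delta_h\in\Z[p,\bm{\lambda},X].
\]
This also holds after the substitution $d=q$. Indeed $\Delta_h$ is a
polynomial of degree $O(n^2)$ in $d$, so the substitution lowers its order at
$p=0$ by at most $O(n^2)$. The degree of $J$ in $(\bm{\lambda},X)$ is $O(n^2)$.
At our rational values, $J$ is therefore a rational number with denominator
at most $e^{O(n^2)}$.

From \eqref{Omega} and $B=27n+O(1)$ we find
\begin{equation}
  \log_{|p|}|\Omega|\le\tfrac13K^3+\tfrac16\bigl(B^3-(B-h)^3\bigr)+O(n^2)
  =\bigl(7887+\tfrac16\bigr)n^3+O(n^2).
  \label{Osize}
\end{equation}
Together with Proposition \ref{small} this gives
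\[
  \log_{|p|}|J|\le-\bigl(1357+\tfrac{14}{15}\bigr)n^3+\log_{|p|}|\Psi|+O(n^2).
\]
If $d=q$, the right side is at most $-\frac{14}{15}n^3+O(n^2)$ by Proposition
\ref{den}\,(ii). If $z=0$, then $C$ has degree at most one, so \eqref{Osize}
improves by $\frac16K^3$. This pays for $\Psi$ in Proposition \ref{den}\,(i).
In both cases $J=0$ for large $n$. Since $\Psi\Omega\ne0$ by \eqref{range}, we
get $\Delta_h=0$.

\bigskip
\noindent\underline{second step} : five consecutive zeros force $G$ to be
rational.

Keep $\cL$ fixed and set $\Delta_0=1$. Let $m<25n$ be the largest index with
$\Delta_m\ne0$. Let $Q$ be the monic polynomial of degree $m$ with
$\cL(x^iQ)=0$ for $i<m$. Suppose that $i_0$ is the least index with
$\cL(x^{i_0}Q)\ne0$. In the basis
$1,\ldots,x^{m-1},Q,xQ,\ldots,x^{i_0-m}Q$, the form $\cL(fg)$ is block
diagonal. Its second block is anti-triangular with non-zero anti-diagonal.
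Thus $\Delta_{i_0+1}\ne0$, and the first step gives $i_0\ge25n+4$. Whether or
not $i_0$ exists, we conclude that
\begin{equation}
  \cL(x^iQ)=0\qquad(0\le i<25n+4).
  \label{orth}
\end{equation}

Put $F=xZQ$. Let $P_0$ be the polynomial part of $FG/\Pi$ at infinity, and let
$P_1$ be the polynomial of degree less than $K$ which interpolates $FG$ at the
nodes. Set $P=\Pi P_0+P_1$ and $\mathcal{E}=FG-P$. Then $\mathcal{E}$ vanishes
at the nodes, and
$\mathcal{E}/\Pi=\sum_{i\ge0}\cL(x^iQ)x^{-i-1}$ at infinity. By \eqref{orth},
$\mathcal{E}=O(x^{K-25n-5})$. Consider
\begin{align*}
  W(x)&\eqdef D(x)F(px)\mathcal{E}(x)-C(x)F(x)\mathcal{E}(px)\\
  &=F(x)F(px)D(x)U(x)-D(x)F(px)P(x)+C(x)F(x)P(px),
\end{align*}
where the second line follows from \eqref{eq}. The second line shows that $W$
is a polynomial divisible by $\prod_{k=1}^{N-1}(x-dq^k)$. The first line shows
that $\deg W\le K+N-3$, and that $W(p^j)=0$ for $j<K-1$. No $dq^k$ is a node,
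by \eqref{range}. So $W$ has $K+N-2$ zeros counted with multiplicity, and
$W=0$.

Hence $P/F$ solves \eqref{eq}. Moreover $P/F=G-\mathcal{E}/F$ is holomorphic at
infinity. By uniqueness of the formal solution, $G=P/F$. Proposition
\ref{crit} is proved.

\bigskip
We turn to Proposition \ref{main}. Heine's series satisfies
\begin{equation}
  (1-z)\phi(z)+\bigl((a+b)z-1-cp\bigr)\phi(qz)+(cp-abz)\phi(q^2z)=0.
  \label{Heq}
\end{equation}
Assume \eqref{cond}. The outer coefficients of \eqref{Heq} do not vanish at any
$q^kz$ with $k\ge0$. So the $\Q$-span of $\phi(z),\phi(qz)$ is unchanged under
$z\to qz$, and we may assume $|z|<1$. A non-trivial relation would make
$S=u_0\phi(z)+u_1\phi(qz)$ rational, for some rational $(u_0,u_1)\ne(0,0)$.
Proposition \ref{crit}, applied to \eqref{Hdata}, shows that $G$ is rational.
This contradicts Proposition \ref{nonrat}, whose hypotheses follow from
\eqref{cond}.

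Conversely, let \eqref{cond} fail. By symmetry it suffices to consider the
following cases.
\begin{itemize}
\item If $a\in q^{-\N_0}$, the series terminates.
\item If $a\in q^{\N}$, then $(a;q)_k/(q;q)_k$ is a polynomial in $q^k$; put
$c'=c$. If $a\in cq^{\N_0}$, so is $(a;q)_k/(c;q)_k$; put $c'=q$. In both cases
$\phi(z)$ and $\phi(qz)$ are rational combinations of values $H(q^iz)$ of
$H(z)=\sum_k(b;q)_kz^k/(c';q)_k$. Since
$(1-z)H(z)=1-c'p+(c'p-bz)H(qz)$, they lie in $\Q+\Q H(q^Mz)$ for large $M$.
\item If $c=abzq^m$ with $m\ge1$, the last coefficient of \eqref{Heq} vanishes
at $q^{m-1}z$. Then $\phi(z)$ and $\phi(qz)$ lie in $\Q\,\phi(q^mz)$.
\end{itemize}
In each case the three numbers are dependent, and Proposition \ref{main} follows.

\section{Reduced Case Series}

In this section all parameters are rational and $1/q$ is an integer with
$|1/q|\ge2$.

\subsection{Reductions from Heine's series}

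\subsubsection{Fine's function}

Let $0<|z|<1$ and $a,c\notin q^{-\N_0}$. Then
\[
  \sum_{k\ge0}\frac{(a;q)_k}{(c;q)_k}\,z^k
\]
{\em is irrational unless $a\in cq^{\N_0}$ or $c\in azq^{\N}$.}
To see this, apply Proposition \ref{crit} to \eqref{Hdata} with $b=q$ and
$U=1$. The factor $x-q$ cancels from \eqref{eq} and \eqref{G}. If $G$ is
rational and $a\notin cq^{\N_0}$, the proof of Proposition \ref{nonrat} gives
\[
  1=(1-cpy)P(y)-z(1-ay)P(qy)
\]
for a polynomial $P$. This requires $c=azq^{1+\deg P}$. The case $c=aq\ne0$ is
Theorem 1 of \cite{Zu}.

\subsubsection{The $q$-Gauss product}

Let $abz\ne0$ and $a,b\notin q^{\Z}$. Then
\[
  \frac{(az,bz;q)_\infty}{(z,abz;q)_\infty}
\]
{\em is irrational, provided that none of the four products vanishes.}
Replacing $z$ by $qz$ multiplies it by a non-zero rational number, so we may
assume $|z|<1$. By the $q$-Gauss sum \cite[(1.5.1)]{GR}, it then equals
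${}_2\phi_1(a,b;abz;q,z)$, and \eqref{cond} holds with $c=abz$.

\subsection{Confluent series}

Take $C(x)=-w(x-a)$ with $w\ne0$, so that $z=0$ and $d$ is arbitrary. Then
$S=u_0\chi(w)+u_1\chi(qw)$, where
\[
  \chi(w)\eqdef\sum_{k\ge0}\frac{(a;q)_k}{(c,d;q)_k}(-w)^kq^{k(k-1)/2}.
\]
By Propositions \ref{nonrat} and \ref{crit}, {\em $1,\chi(w),\chi(qw)$ are
linearly independent over $\Q$ if}
\[
  a,c,d\notin q^{-\N_0},\qquad a\notin cq^{\N_0}\cup dq^{\N_0},\qquad
  cd\notin aw\,q^{2+\N_0}.
\]
For $d=q$ this is the series ${}_1\phi_1(a;c;q,w)$. For $a=q$, $c=q\alpha$,
$d=q\beta$ it is Zudilin's series $\mathcal{F}_p(\alpha,\beta,w)$. The latter
is therefore irrational whenever $w\ne0$, $\alpha,\beta\notin q^{-\N_0}$ and
$\alpha\beta\notin wq^{\N}$. Theorem 2 of \cite{Zu} concerns the subfamily
$w=\alpha\beta$.

\section{Summary and Comments}

For an integer $1/q$ and rational parameters, we have determined when $1$,
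$\phi(z)$ and $\phi(qz)$ are linearly dependent over $\Q$. This happens only in
the degenerate cases excluded by \eqref{cond}. In all other cases $\phi(z)$,
$\phi(qz)$ and their ratio are irrational.

Both sides of the duality are needed. In units of $n^3$, the deleting side
gains about $2917$ and the adding side about $6328$, against denominators of
about $7887+1356$. The two descriptions hold in disjoint ranges of $q$. They
can be combined because the Casoratian is a rational function, which does not
depend on the range.

The margin for Heine's series is small. It relies on the factor $(q;q)_k$ in
the denominator of \eqref{heine}, which enters through the weights
$3r+1-m_\omega$. For this reason our estimates do not cover the case of
arbitrary $d$ with $z\ne0$, nor the general series ${}_3\phi_2$. We have not
obtained irrationality measures, and we have not treated non-integral $1/q$.

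\end{document}
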